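\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\Vl}{\underline{V}_0}
\newcommand{\Vu}{\overline{V}_0}
\newcommand{\HFm}{\mathit{HF}^-}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spinc}{\operatorname{spin}^c}
\newcommand{\lk}{\operatorname{lk}}

\title{A note on the involutive cabling formula and the ordinary exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Hendricks and Mallick's cabling formula for the involutive concordance invariants. In place of the involutive surgery formula, we use the ordinary surgery exact triangle and the action of conjugation on homology. In place of the computation of $\spinc$ structures on a reducible surgery, we use the fact that the $(p,q)$-cable has winding number $p$.
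\end{abstract}

\maketitle

\section{Introduction}

Many concordance invariants of a cable can be expressed through invariants of its companion and of a torus knot. This is known for the Levine--Tristram signatures \cite{Lit}, for $\tau$ \cite{Hom}, and for the invariants $V_s$ which govern the correction terms of surgeries \cite{Wu}. Hendricks and Mallick \cite{HMa} added to this list the invariants $\Vl$ and $\Vu$ of Hendricks and Manolescu \cite{HM}, and applied their result to the sliceness and unknotting numbers of cables. The purpose of this note is to give a simpler proof of their formula. We write $K_{p,q}$ for the $(p,q)$-cable of a knot $K\subset S^3$, where $p$ is the winding number, and $O$ for the unknot.

\begin{theorem}[{\cite[Theorem 1.1]{HMa}}]\label{thm:cable}
Let $p,q>0$ be coprime.
\begin{enumerate}
\item For odd $p$,
\[
\Vl(K_{p,q})=\Vl(K)+V_0(T_{p,q}),\qquad \Vu(K_{p,q})=\Vu(K)+V_0(T_{p,q}).
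\]
\item For even $p$, let $s\in\{0,\dots,q-1\}$ be the residue of $\frac{p+q-1}{2}$ modulo $q$. Then
\[
\Vl(K_{p,q})=\max\Big\{V_{\lfloor \frac sp\rfloor}(K),\,V_{\lfloor \frac{p+q-1-s}{p}\rfloor}(K)\Big\}+V_0(T_{p,q}),\qquad \Vu(K_{p,q})=V_0(T_{p,q}).
\]
\end{enumerate}
\end{theorem}

The proof in \cite{HMa} follows Wu \cite{Wu} in comparing the two sides of the reducible surgery on $K_{p,q}$, and so does ours. That proof rests on two substantial results. The first is the computation of the involutive correction terms of surgeries by Hendricks, Hom, Stoffregen and Zemke \cite[Proposition 1.7]{HHSZ}. It comes at the end of their construction of an involutive exact triangle and of involutive mapping cone formulas for integer and rational surgeries. The second is Wu's determination of how $\spinc$ structures split over the reducible surgery \cite[Lemma 4.1]{Wu}. We use neither result.

Our strategy is as follows. The involutive correction terms depend only on the action of conjugation on the \emph{homology} groups $\HFm(\pm Y)$, and the ordinary exact triangle respects this action. When one of its vertices is an L-space, the triangle breaks into exact sequences short enough that invariant classes can be followed by a diagram chase. No homotopies need to be constructed, and the involution on the knot Floer complex never appears. We also describe spin structures by their behavior on a meridian, so that their splitting over the reducible surgery can be read off from the winding number. Beyond the definitions, the one fact we take from the involutive theory is that connected sum with a lens space shifts the correction terms by a constant.

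\subsection{Correction terms of surgeries}
The exterior of $K$ has two spin structures: the restriction $\s_0$ of the spin structure of $S^3$, and one other, $\s_1$. We use the same names for their extensions to surgeries on $K$, when these exist. On the way to Theorem~\ref{thm:cable} we reprove the following cases of \cite[Proposition 1.7]{HHSZ}.

\begin{theorem}\label{thm:surgery}
Let $K$ be a knot in $S^3$.
\begin{enumerate}
\item If $r>0$ has odd denominator and $D$ is any of $\dl$, $d$, $\du$, then
\[
D(S^3_r(K),\s_1)=D(S^3_1(K))+d(S^3_r(O),\s_1).
\]
\item If $n>0$ is an even integer, then $\dl(S^3_n(K),\s_0)=d(S^3_n(K),\s_0)$ and $\du(S^3_n(K),\s_0)=-\frac14$.
\end{enumerate}
\end{theorem}

Our method concerns only these numerical invariants, and does not recover the chain-level results of \cite{HHSZ}. Several of its ingredients have precedents. Lin \cite{Lin} used a $\mathrm{Pin}(2)$ exact triangle to prove analogous statements for the Manolescu correction terms of $1/m$-surgeries. Pairing off conjugate $\spinc$ structures in a cobordism map appears in work of Lisca and Stipsicz \cite{LS}. The spin cobordisms between consecutive integer surgeries were used in \cite[Section 4]{DKMPS}, and the cobordism in Step 3 of our proof is a variant of one due to Owens and Strle \cite{OwS}.

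\subsection{Organization}
Section~\ref{sec:background} collects the definitions and the results that we quote. In Section~\ref{sec:proofs} we study the exact triangle, and then prove Theorems~\ref{thm:surgery} and~\ref{thm:cable} in that order. Section~\ref{sec:examples} contains an example.

\section{Background on involutive Heegaard Floer homology}\label{sec:background}

All closed three-manifolds are oriented rational homology spheres. On them, and on two-handle cobordisms between them, we identify spin structures with self-conjugate $\spinc$ structures. We use the completed group $\HFm(Y)=\bigoplus_\s \HFm(Y,\s)$ over $\mathbb F_2[[U]]$, graded so that the generator of $\HFm(S^3)$ has degree $0$. Each summand is finitely generated of rank one, and any two of its homogeneous nontorsion classes of equal degree differ by torsion. The manifold $Y$ is an \emph{L-space} if $\HFm(Y)$ is torsion-free. Conjugation gives a degree-preserving, $U$-linear involution $\iota$ of $\HFm(Y)$, which exchanges the summands of $\s$ and $\bar\s$. We call a class \emph{invariant} if $\iota$ fixes it. Note that if $\s$ is spin, then $(1+\iota)\HFm(Y,\s)$ is torsion.

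\begin{definition}
The correction term $d(Y,\s)$ is the largest degree of a homogeneous nontorsion class in $\HFm(Y,\s)$. For spin $\s$, the term $\dl(Y,\s)$ is the largest degree of such a class which is also invariant, and $\du(Y,\s)=-\dl(-Y,\s)$. As in \cite{HMa}, the invariants $\Vl(K)$, $V_0(K)$, $\Vu(K)$ are $-\frac12 D(S^3_1(K))$ for $D=\dl$, $d$, $\du$ respectively.
\end{definition}

These descriptions of $\dl$ and $\du$ are \cite[Lemma 2.12]{HMZ} and \cite[Proposition 5.2]{HM}. The letter $D$ will always stand for any one of $\dl$, $d$, $\du$. The three agree on L-spaces.

A framed knot $c\subset Y$ has a self-linking number $f\in\mathbb Q$. If $f\ne0$, the two-handle cobordism along $c$ is definite, with the sign of $f$. Surgery with coefficient $f$ (measured from the rational longitude) lowers the self-linking of a disjoint framed curve $\gamma$ by $\lk(\gamma,c)^2/f$. We quote the following five results.

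\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=3pt]
\item\label{F:maps} \emph{Cobordism maps} \cite[Theorems 3.6 and 7.1]{OS06}, \cite[Section 9]{OS03}. For a two-handle cobordism $W$, the map $F_{W,\ft}$ has degree $\frac14(c_1(\ft)^2-2-3\sigma(W))$ and satisfies $F_{W,\bar\ft}=\iota F_{W,\ft}\,\iota$. If $W$ is negative definite, then $F_{W,\ft}$ sends nontorsion classes to nontorsion classes.

\item\label{F:triangle} \emph{The exact triangle} \cite[Section 9]{OS04}; see \cite[Sections 2 and 11]{MO} for the completed version. Let $Y'$ be surgery on a framed knot $c\subset Y$, and let $Z$ be surgery with the framing increased by one. The maps $F_W=\sum_\ft F_{W,\ft}$ form an exact triangle
\[
\HFm(Y)\xrightarrow{F_W}\HFm(Y')\xrightarrow{F_{W'}}\HFm(Z)\xrightarrow{F_{W''}}\HFm(Y).
\]
Here $W$ is the two-handle cobordism along $c$, $W'$ is the one along a $(-1)$-framed meridian of $c$, and $-W''$ is the one along $c$ with the increased framing. The same three oriented cobordisms, read backwards, give the triangle for $(-Y',-Y,-Z)$.

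\item\label{F:sum} \emph{Connected sums} \cite[Proposition 1.3]{HMZ}. If $L$ is a lens space and $\s,\s'$ are spin, then $D(Y\#L,\s\#\s')=D(Y,\s)+d(L,\s')$.

\item\label{F:NiWu} \emph{The Ni--Wu formula} \cite[Proposition 1.6 and Remark 2.10]{NW}. For coprime $a,b>0$ and $0\le j<a$,
\[
d(S^3_{a/b}(K),j)=d(S^3_{a/b}(O),j)-2\max\Big\{V_{\lfloor \frac jb\rfloor}(K),\,V_{\lfloor\frac{a+b-1-j}{b}\rfloor}(K)\Big\},
\]
where $V_0\ge V_1\ge\cdots$. The labelling of $\spinc$ structures by $\mathbb Z/a$ is the standard one, recalled at the start of \cite[Section 4]{Wu}. It is read off from the surgery diagram independently of $K$, so the label of $\s_i$ does not depend on $K$. Conjugation acts by $j\mapsto a+b-1-j$.

\item\label{F:Gordon} \emph{The reducible surgery} \cite[Section 7]{Gor}. Surgery with coefficient $pq$ on the $(p,q)$-cable of the core of a solid torus yields the connected sum of a lens space $L$ and a solid torus whose meridian has slope $q/p$. Hence $S^3_{pq}(K_{p,q})\cong S^3_{q/p}(K)\#L$.
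\end{enumerate}

If $W$ is a negative definite spin two-handle cobordism from $(Y,\s)$ to $(Y',\s')$, then by \ref{F:maps} its spin structure gives a map of degree $\frac14$ which commutes with $\iota$ and preserves nontorsion classes. Reading $W$ in both directions, we obtain
\begin{equation}\label{eq:mono}
D(Y,\s)+\tfrac14\le D(Y',\s').
\end{equation}

Finally, we recall two elementary rules for spin structures; see \cite{Joh} and \cite[Section 5.7]{GS}. First, a spin structure on a knot exterior extends across a Dehn filling, necessarily uniquely, exactly when the associated quadratic form on the boundary torus vanishes on the slope. The structure $\s_i$ is the twist of $\s_0$ by $i\lk(\cdot,K)\bmod 2$. Its quadratic form takes the value $0$ on the longitude and $i$ on the meridian, and hence $a(i+b)$ on the slope $a/b$. So $\s_1$ extends to $S^3_{a/b}(K)$ exactly when $b$ is odd, and $\s_0$ exactly when $ab$ is even. Second, the twist of the spin structure of $S^3$ by a mod $2$ class $\alpha$ on a link exterior extends over an $m$-framed two-handle along a curve $c$ exactly when $m\equiv\alpha(c)\pmod 2$. In particular, $\s_1$ is recognized by the fact that it extends over a handle on a meridian with odd framing.

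\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Conjugation and the exact triangle}
The Floer theory in our argument is contained in the following proposition.

\begin{proposition}\label{prop:triad}
In the setting of \ref{F:triangle}, suppose that $c$ has self-linking $f<-1$ and that $Z$ is an L-space. Let $\s$ and $\s'$ be spin structures on $Y$ and $Y'$.
\begin{enumerate}[label=(\alph*)]
\item If $\s$ and $\s'$ are the restrictions of a spin structure on $W$, then
\[
\dl(Y,\s)=\min\big\{d(Y,\s),\ \dl(Y',\s')-\tfrac14\big\},\qquad \du(Y,\s)=\du(Y',\s')-\tfrac14 .
\]
\item If $\s$ does not extend to a spin structure on $W$, then $\dl(Y,\s)=d(Y,\s)$.
\item If $\s'$ does not extend to a spin structure on $W$, and $Z=S^3$, then $\du(Y',\s')=-\frac14$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M(Y,\s)$ be the \emph{even} part of $\HFm(Y,\s)$, meaning the part in degrees congruent to $d(Y,\s)$ modulo $2$, and let $M(Y)$ be the sum of these over all $\spinc$ structures. The complementary odd part is torsion.

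The handles of $W$, $W'$ and $-W''$ have self-linking $f$, $-1-1/f$ and $f+1$. All three numbers are negative, so the maps of these cobordisms preserve parity by \ref{F:maps}. The degrees of $F_{W'',\ft}$ and $F_{-W'',\ft}$ add up to $-1$, so the maps of $W''$ reverse parity. The same holds when the cobordisms are read backwards. Now $\HFm(\pm Z)$ is even and torsion-free. Therefore the map $\HFm(Z)\to\HFm(Y)$ has odd image, and the map $\HFm(-Y)\to\HFm(-Z)$ vanishes on both the even and the odd part. The two triangles thus give exact sequences
\begin{gather}
0\longrightarrow M(Y)\xrightarrow{\ G\ }M(Y')\xrightarrow{\ H\ }M(Z),\label{eq:A}\\
0\longrightarrow M(-Z)\xrightarrow{\ H^*\ }M(-Y')\xrightarrow{\ G^*\ }M(-Y)\longrightarrow0.\label{eq:B}
\end{gather}
Let $G_0$ be the sum of the maps $F_{W,\ft}$ over spin $\ft$, and let $G_+$ be the sum over one member of each pair $\ft\neq\bar\ft$. By \ref{F:maps},
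\begin{equation}\label{eq:pair}
G=G_0+G_++\iota G_+\iota ,
\end{equation}
and similarly for $G^*$ and $H^*$. In particular these maps commute with $\iota$. The maps $G_0$, $G^*_0$, $H^*_0$ have degree $\frac14$. We will also use that a spin structure on a two-handle cobordism is determined by its restriction to either end.

\smallskip
\emph{The statements about $\dl$.} Let $x\in M(Y,\s)$ be homogeneous and nontorsion. We claim that if $G_0(x)$ differs from an invariant class by torsion, then $\dl(Y,\s)\ge\deg x$. Indeed, $x+\iota x$ is torsion, so \eqref{eq:pair} gives
\[
G(x)\equiv G_0(x)+(1+\iota)G_+(x)\quad\text{modulo torsion}.
\]
Hence $G(x)+t$ is invariant for some torsion class $t\in M(Y')$. Since $M(Z)$ is torsion-free, $H(t)=0$, and so $t=G(t')$ by \eqref{eq:A}. Since $G$ is injective, $t'$ is torsion and $x+t'$ is invariant. The component of $x+t'$ in the $\spinc$ structure and degree of $x$ is invariant and nontorsion, which proves the claim.

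In case (b) we have $G_0(x)=0$, and we apply the claim with $\deg x=d(Y,\s)$. In case (a), the two terms of the minimum are congruent modulo $2$, and we choose $x$ whose degree is the smaller one. Then $M(Y',\s')$ contains an invariant nontorsion class in the degree of $G_0(x)$. The two differ by torsion, so the claim applies again. The opposite inequalities follow from $\dl\le d$ and \eqref{eq:mono}.

\smallskip
\emph{The statements about $\du$.} Regard $1+\iota$ as a differential on $M(Y)$, and let $T(Y)$ be its homology. Pairs of distinct conjugate $\spinc$ structures contribute nothing, so $T(Y)$ is a sum of modules $T(Y,\s)$ over spin $\s$. Since $(1+\iota)M(Y,\s)$ is torsion, $T(Y,\s)$ has rank one, and the top degree of its nontorsion classes is $\dl(Y,\s)$. Moreover $T(-Z)$ is torsion-free. By \eqref{eq:pair}, the maps $G^*$ and $G_0^*$ differ on an invariant class by an element of the image of $1+\iota$, and likewise for $H^*$. The homology sequence of \eqref{eq:B} is therefore
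\[
T(-Z)\xrightarrow{\ H_0^*\ }T(-Y')\xrightarrow{\ G_0^*\ }T(-Y)\longrightarrow T(-Z).
\]

In case (a), the map $T(-Y',\s')\to T(-Y,\s)$ is a direct summand of $G_0^*$. It has rank one, so its cokernel is torsion. This cokernel embeds in $T(-Z)$, so it is zero. A homogeneous surjection between rank one modules matches their top nontorsion degrees, and hence $\dl(-Y,\s)=\dl(-Y',\s')+\frac14$.

In case (c), $G_0^*$ vanishes on $T(-Y',\s')$. So the component $T(S^3)\to T(-Y',\s')$ of $H_0^*$ is surjective, and hence $\dl(-Y',\s')=\frac14$.
\end{proof}

\subsection{Correction terms of surgeries}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
For $r>0$, attach a two-handle to $S^3_r(K)$ along a $(-1)$-framed meridian of $K$. Blowing down shows that this is a cobordism $W_r$ to $S^3_{r+1}(K)$, and the handle has self-linking $-1-1/r<-1$. If the framing is raised to $0$, we can unknot $K$ by sliding it over the meridian. So $Z$ is the lens space $S^3_{-1/r}(O)$, which is $S^3$ when $r$ is an integer, and Proposition~\ref{prop:triad} applies.

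A spin structure on $S^3_r(K)$ extends over $W_r$ exactly when it is $\s_1$. The extension restricts to $\s_1$ at the other end, because the blow-down does not affect a second meridian of $K$. Part (2) now follows by applying Proposition~\ref{prop:triad}(b) to $W_n$ and Proposition~\ref{prop:triad}(c) to $W_{n-1}$.

For part (1), all slopes will be nonzero with odd denominator. Write $D_K(r)=D(S^3_r(K),\s_1)$ and $\ell(r)=d(S^3_r(O),\s_1)$. We must show that $D_K(r)=D_K(1)+\ell(r)$ for $r>0$.

\smallskip
\emph{Step 1. For $r>0$ we have $D_K(r+1)=D_K(r)+\frac14$.}
For $\du$ this is Proposition~\ref{prop:triad}(a). Taking $K=O$ gives $\ell(r+1)=\ell(r)+\frac14$.

For $d$, set $\Delta(r)=d_K(r)-\ell(r)+2V_0(K)$. Then $\Delta(r)\ge0$ by \ref{F:NiWu}, and $\Delta(r)\le\Delta(r+1)$ by \eqref{eq:mono}. If $r=a/b$ with $a$ odd, then the label of the unique spin structure is the residue of $\frac{b-1}2$ modulo $a$. This is less than $b$, so $\Delta(r)=0$ by \ref{F:NiWu}. One of $r$ and $r+1$ has odd numerator, so $\Delta(r)=0$ for all $r>0$. This settles the case of $d$.

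For $\dl$, we now have $d_K(r)=d_K(r+1)-\frac14\ge\dl_K(r+1)-\frac14$, so the minimum in Proposition~\ref{prop:triad}(a) equals its second term.

By Step 1, and since $\ell(1)=0$, it remains to treat $0<r<1$.

\smallskip
\emph{Step 2. For $0<r<1$ we have $\ell(r-1)=\ell(r)+\frac14$.}
Since $\ell(-r)=-\ell(r)$, the assertion reads $\ell(r)+\ell(1-r)=-\frac14$, so we may assume $r<\frac12$. A $(+1)$-framed meridian of $O$ in $S^3_r(O)$ then has self-linking $1-1/r<-1$. Surgery on it gives $S^3_{r-1}(O)$, and surgery with framing $2$ gives the lens space $S^3_{2-1/r}(O)$. As before, $\s_1$ extends over the handle and restricts to $\s_1$. Apply the formula for $\du$ in Proposition~\ref{prop:triad}(a).

\smallskip
\emph{Step 3. For $0<r<1$ we have $D_K(r)=D_K(1)+\ell(r)$.}
Let $u$ be $r$ or $r-1$. Present $S^3_1(K)\#S^3_u(O)$ by the split link $K\sqcup O$, and attach a $0$-framed two-handle along a band sum $c$ of the meridians of $K$ and $O$. Slide $O$ over $K$ so as to unlink it from $c$. This turns $O$ into a copy of $K$ with coefficient $u+1$. It leaves $c$ as a $0$-framed meridian of the original $K$, and these two components cancel. We have constructed a cobordism
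\[
X_u\colon S^3_1(K)\#S^3_u(O)\longrightarrow S^3_{u+1}(K).
\]
The structure $\s_1\#\s_1$ extends over $X_u$, since $c$ has even framing and even total linking with $K\sqcup O$. The extension restricts to $\s_1$, since a framed meridian of $O$ becomes a framed meridian of the new copy of $K$.

The self-linking of $c$ is $-1-1/u$, which is negative for $u=r$ and positive for $u=r-1$. Applying \eqref{eq:mono} and \ref{F:sum} to $X_r$ and to $-X_{r-1}$ gives
\[
D_K(1)+\ell(r)+\tfrac14\le D_K(r+1),\qquad D_K(r)+\tfrac14\le D_K(1)+\ell(r-1).
\]
By Steps 1 and 2, these are the two inequalities between $D_K(r)$ and $D_K(1)+\ell(r)$.
\end{proof}

\subsection{The cabling formula}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
Put $n=pq$, and consider $\s_i$ on $S^3_n(K_{p,q})\cong S^3_{q/p}(K)\#L$, where $i=1$, or $i=0$ and $n$ is even. On the exterior of the cable, $\s_i$ is the spin structure of $S^3$ twisted by $i\lk(\cdot,K_{p,q})$. Inside a tubular neighborhood of $K$, parametrized by the Seifert framing, this structure is the same for every $K$. By \ref{F:Gordon}, so is its restriction to $L$. Outside the neighborhood we have $\lk(\cdot,K_{p,q})=p\lk(\cdot,K)$, so the restriction to $S^3_{q/p}(K)$ is $\s_{pi}$, with the subscript read modulo $2$.

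Apply \ref{F:sum} to $K$ and to $O$, and subtract. Since $S^3_n(T_{p,q})$ is a sum of lens spaces, and hence an L-space, the result is
\begin{equation}\label{eq:main}
D(S^3_n(K_{p,q}),\s_i)-d(S^3_n(T_{p,q}),\s_i)=D(S^3_{q/p}(K),\s_{pi})-d(S^3_{q/p}(O),\s_{pi}).
\end{equation}
For $i=1$, Theorem~\ref{thm:surgery}(1) evaluates the left side as
\begin{equation}\label{eq:left}
D(S^3_1(K_{p,q}))+2V_0(T_{p,q}).
\end{equation}

\emph{Case 1: $p$ is odd.} For $i=1$, the right side of \eqref{eq:main} is $D(S^3_1(K))$, again by Theorem~\ref{thm:surgery}(1). Equating this with \eqref{eq:left} gives both formulas.

\emph{Case 2: $p$ is even.} The right side of \eqref{eq:main} is now the same for $i=0$ and $i=1$. So \eqref{eq:left} also equals the left side for $i=0$, to which Theorem~\ref{thm:surgery}(2) applies. For $D=\du$, both terms on that side are $-\frac14$, and so $\Vu(K_{p,q})=V_0(T_{p,q})$. For $D=\dl$, that side has the same value as for $D=d$. By \eqref{eq:main}, this value is
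\[
d(S^3_{q/p}(K),\s_0)-d(S^3_{q/p}(O),\s_0).
\]
As $q$ is odd, $\s_0$ is the only self-conjugate structure on these manifolds, and its label is $s$. The formula for $\Vl(K_{p,q})$ follows from \ref{F:NiWu}.
\end{proof}

\section{Examples}\label{sec:examples}

We end with a knot for which the two spin structures behave differently.

\begin{example}
The figure-eight knot $K$ has $\Vl(K)=1$ and $V_0(K)=\Vu(K)=0$ \cite{HM}. Theorem~\ref{thm:surgery} and \ref{F:NiWu} give
\[
\dl(S^3_2(K),\s_1)=\tfrac14-2,\qquad \dl(S^3_2(K),\s_0)=-\tfrac14 .
\]
Thus $\s_1$ detects $\Vl(K)$, while $\s_0$ gives the same value as for the unknot. The structure $\s_1$ on the exterior of $K_{p,1}$ restricts on the exterior of $K$ to $\s_1$ when $p$ is odd, and to $\s_0$ when $p$ is even. Accordingly, $\Vl(K_{p,1})$ equals $1$ for odd $p$ and $0$ for even $p$.
\end{example}

\end{document}
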